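\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sk}[2]{\langle #1,#2\rangle_{s}}

\begin{document}

\title[Classical discrete symplectic ensembles by a degree count]
{Skew orthogonal polynomials and correlation kernels of the classical
discrete symplectic ensembles: a derivation by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
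For a classical weight on the linear or exponential lattice, Forrester and Li
expressed the skew orthogonal polynomials of the discrete symplectic ensemble
through orthogonal polynomials, and its kernel through the Christoffel--Darboux
kernel and a term of rank one. We derive both results, on both lattices at once,
from a single count of degrees. No matrix factorisation, completeness relation
or resummation of the kernel is needed. We also correct a sign in the kernel
formula, justify the explicit inverse operator which it contains, and treat two
kinds of support for which that operator has to be changed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Discrete symplectic ensembles}
Random Hermitian matrices with symplectic symmetry have an eigenvalue density
containing the fourth power of the product of differences (see
e.g.~\cite[Ch.~6]{Fo10}). There are counterparts on the linear lattice
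$\mathbb Z$ and on exponential lattices $aq^{\mathbb Z}$, where $a\neq0$ and
$0<q<1$. To describe them together, put
\begin{equation*}
x^{\pm}=\begin{cases} x\pm1, & \text{linear lattice},\\
q^{\pm1}x, & \text{exponential lattice},\end{cases}
\qquad \eta(x)=x^+-x .
\end{equation*}
For a function $F$ and a given set $X$ of lattice points, write
\begin{equation*}
F^{\pm}(x)=F(x^{\pm}),\qquad \partial F=\frac{F^+-F}{\eta},\qquad
\int F=\sum_{x\in X}|\eta(x)|\,F(x).
\end{equation*}
Thus $\partial$ is the forward difference or the $q$-derivative, and $\int$ is a
plain sum or a Jackson integral. The $N$-point discrete symplectic ensemble with
weight $\omega$ has, with respect to this integral, a density proportional to
\begin{equation*}
\prod_{l=1}^N\omega(z_l)\prod_{1\le j<k\le N}(z_j-z_k)^2(z_j-z_k^+)(z_j-z_k^-).
\end{equation*}

Attached to the ensemble is the skew symmetric inner product
\begin{equation}\label{skew}
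\sk{\phi}{\psi}=\int(\phi\,\partial\psi-\psi\,\partial\phi)\,\omega .
\end{equation}
Monic polynomials $Q_n$ of degree $n$ are called skew orthogonal if
\begin{equation}\label{sop}
\sk{Q_{2m}}{Q_{2n+1}}=u_n\delta_{m,n},\qquad
\sk{Q_{2m}}{Q_{2n}}=\sk{Q_{2m+1}}{Q_{2n+1}}=0,
\end{equation}
with $u_n\ne0$. The only freedom is to add a multiple of $Q_{2n}$ to $Q_{2n+1}$,
and this does not affect the kernel
\begin{equation}\label{S}
S_N(x,y)=\sum_{n=0}^{N-1}\frac{Q_{2n}(x)Q_{2n+1}(y)-Q_{2n+1}(x)Q_{2n}(y)}{u_n}.
\end{equation}
The interest of $S_N$ is that all correlation functions of the ensemble are
Pfaffians formed from $S_N$, $\partial_xS_N$, $\partial_yS_N$ and
$\partial_x\partial_yS_N$ \cite{BS09,FL}. This fact will not be needed below.

\subsection{Inter-relations with the discrete unitary ensembles}
The corresponding objects for a unitary ensemble with weight $\rho$ are the
symmetric inner product, its monic orthogonal polynomials $p_n$, and the
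Christoffel--Darboux kernel,
\begin{equation*}
\ip{\phi}{\psi}=\int\phi\psi\rho,\qquad \ip{p_m}{p_n}=h_n\delta_{m,n},\qquad
K_n(x,y)=\sum_{k=0}^{n-1}\frac{p_k(x)p_k(y)}{h_k}.
\end{equation*}
For classical $\rho$ and a suitably matched $\omega$, Forrester and Li expressed
$Q_n$ in terms of the $p_k$ \cite[Props.~3.9 and 4.6]{FL}, and $S_N$ in terms of
$K_{2N}$ and a rank one correction \cite[Props.~3.12 and 4.7]{FL}. (Numbering,
and comments on printed formulas, refer to the arXiv version of February 2019.)

Their derivation follows that of Adler, Forrester, Nagao and van Moerbeke
\cite{AFNM} for continuous weights, which builds on \cite{AvM}. It begins with
an operator $\cA$ linking the two inner products, and then has three stages.
First the matrix of $\cA$ is shown to be tridiagonal, and a matrix equation for
the transition from $\{p_n\}$ to $\{Q_n\}$ is solved entry by entry. Next an
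expansion of the delta function, for which the $p_n$ are assumed complete, gives
$\cA Q_{2n}$ and $\cA Q_{2n+1}$. Finally the even and odd parts of $K_{2N}$ are
resummed. The theory has since been applied to Pfaffian evaluations \cite{SLY}
and extended to orthogonal symmetry \cite{FLSY}.

A second approach to the kernel is that of Widom \cite{Wi99}, carried over to
the linear lattice by Borodin and Strahov \cite{BS09}. It works with the
polynomials orthogonal for $\omega$ itself, and requires the commutator of a
difference operator with a projection, followed by the inversion of a finite
rank perturbation of the identity. It gives rank one formulas in the Meixner and
Charlier cases; see also \cite{Ti25} for contour integral forms.

The aim of this paper is to replace the three stages above by one observation.
If $\psi$ has degree at most $n$, then $\cA\psi$ has degree at most $n+1$, so it
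is determined by the leading coefficient of $\psi$ and the skew products of
$\psi$ with $p_0,\dots,p_n$ (Lemma \ref{key}). For $\psi=Q_{2n}$ and for
$\psi=S_N(x,\cdot)$ these data are known from the definitions. The formulas for
the polynomials and the kernel then take a few lines each; they are Propositions
\ref{PQ} and \ref{PS}.

Some of the ingredients are borrowed. The operator $\cA$ and the statement of
Proposition \ref{PA} are from \cite{FL}. Characterising the symplectic kernel by
a reproducing property is an idea of \cite{Wi99}, and comparing degrees is the
usual way to show that $\cA$ is tridiagonal \cite{FL}, \cite[Prop.~2.1]{Ko07}.
The saving comes from making that comparison for the kernel as a whole.
Everything we use is proved here. Section \ref{S4} adds a step which is left to
inspection in \cite{FL}, namely the verification of the explicit inverse of
$\cA$.

\section{Preliminary: classical weights on the two lattices}

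By a \emph{chain} we mean a set of consecutive lattice points $x_i$, where
$x_{i+1}=x_i^+$ and $i$ runs through a finite or infinite interval
$I\subset\mathbb Z$. Let $X$ be a finite union of chains, each taken to be
maximal. Let $\rho$ be positive on $X$ and zero elsewhere, with
$\int|x|^n\rho<\infty$ for all $n\ge0$.

\begin{definition}\label{classical}
The weight $\rho$ is \emph{classical} if there are polynomials
$f=f_2x^2+f_1x+f_0$ and $g=g_1x+g_0$ with the following two properties.
\begin{enumerate}
\item The Pearson-type equation
\begin{equation}\label{pearson}
f^+\rho^+=(f+\eta g)\rho
\end{equation}
holds on $X$.
\item The product $f\rho$ vanishes at the end points. That is, $f=0$ at the
first point of each chain which has one, and $f\rho\to0$ along each chain which
runs into the origin. If $X$ consists of two chains running into the origin from
opposite sides, we ask only that $f\rho$ have the same finite limit there along
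both.
\end{enumerate}
The weight in \eqref{skew} is then chosen as $\omega=f^+\rho^+$.
\end{definition}

This is the setting of \cite{FL}, except that on the exponential lattice a
factor $q^{-1/2}$ has been absorbed into $g$. The last clause of (2) admits the
Al-Salam--Carlitz weight.

For any polynomial $P$, the function $f\rho P$ is zero one step beyond the last
point of a chain, and it tends to zero as $|x|\to\infty$ because the moments are
finite. Since the integral of a difference telescopes on each chain, (2) gives
\begin{equation}\label{ends}
\int\partial(f\rho P)=0 .
\end{equation}
In the case of two chains meeting at the origin, $\eta$ has opposite signs on
them, and so the two contributions from the origin cancel.

Define the operator
\begin{equation}\label{A}
\cA\psi=f\,\frac{\psi^+-\psi^-}{\eta}+g\,\psi^+ ,
\end{equation}
denoted $\cA_{\rm l}$ or $\cA_q$ in \cite{FL} according to the lattice. It maps
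polynomials to polynomials, and
\begin{equation}\label{gamma}
\cA x^n=-\gamma_nx^{n+1}+\text{lower terms},\qquad
\gamma_n=-q^{-n}\big([2n]_q\,f_2+q^{2n}g_1\big).
\end{equation}
Here $[m]_q=(1-q^m)/(1-q)$, and on the linear lattice one reads $q=1$,
$[m]_1=m$.

\begin{proposition}\label{PA}
For all polynomials $\phi,\psi$ we have
\begin{equation}\label{link}
\ip{\phi}{\cA\psi}=\sk{\phi}{\psi}.
\end{equation}
In particular $\cA$ is skew symmetric.
\end{proposition}

\begin{proof}
By \eqref{pearson} and \eqref{A},
\begin{equation}\label{R}
\eta\rho\,\cA\psi=f^+\rho^+\psi^+-f\rho\,\psi^- .
\end{equation}
Also $\phi\,\partial\psi-\psi\,\partial\phi=(\phi\psi^+-\phi^+\psi)/\eta$. Hence
\begin{equation*}
\rho\,\phi\,\cA\psi-\omega\,(\phi\,\partial\psi-\psi\,\partial\phi)
=\partial(f\rho\,\phi\,\psi^-),
\end{equation*}
and \eqref{ends} applies.
\end{proof}

\section{The discrete symplectic ensemble with a classical weight}\label{S3}

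Fix $N\ge1$. From now on we suppose that $X$ has at least $2N$ points, so that
$p_0,\dots,p_{2N}$ exist and $h_0,\dots,h_{2N-1}>0$, and that
\begin{equation}\label{nondeg}
\gamma_0,\gamma_2,\dots,\gamma_{2N-2}\ne0 .
\end{equation}
Nothing is lost by this, as Remark \ref{Rtri} shows. Set
\begin{equation*}
c_n=\gamma_nh_{n+1}.
\end{equation*}

\subsection{The degree count}

\begin{lemma}\label{key}
Let $n<2N$, and let $\psi=ax^n+\cdots$ be a polynomial of degree at most $n$,
with $a=0$ allowed. Then
\begin{align}
\cA\psi&=\sum_{k=0}^{n}\frac{\sk{p_k}{\psi}}{h_k}\,p_k-a\gamma_n\,p_{n+1},
\label{key1}\\
\sk{\psi}{p_{n+1}}&=a\,c_n .\label{key2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{gamma}, $\cA\psi$ is a combination of $p_0,\dots,p_{n+1}$ whose last
coefficient is $-a\gamma_n$. The other coefficients are given by \eqref{link}.
This is \eqref{key1}, and then
$\sk{\psi}{p_{n+1}}=-\ip{p_{n+1}}{\cA\psi}=a\gamma_nh_{n+1}$.
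\end{proof}

\subsection{Relationship between the skew orthogonal and orthogonal polynomials}

\begin{proposition}\label{PQ}
For a classical weight on either lattice, the polynomials
\begin{equation}\label{Q}
Q_{2n+1}=p_{2n+1},\qquad
Q_{2n}=\sum_{l=0}^{n}\Bigg(\prod_{j=l}^{n-1}\frac{c_{2j+1}}{c_{2j}}\Bigg)p_{2l}
\qquad(0\le n<N)
\end{equation}
are skew orthogonal, with normalisation $u_n=c_{2n}$.
\end{proposition}

\begin{proof}
We have to show that $\sk{Q_{2n}}{Q_{2n+1}}=c_{2n}$, and that $Q_{2n+1}$ and
$Q_{2n}$ have zero skew product with every $\psi$ of degree less than $2n$. The
normalisation and the claim for $Q_{2n+1}$ are the cases $a=1$ and $a=0$ of
\eqref{key2}, with $2n$ in place of $n$.

For $Q_{2n}$ we use induction, there being nothing to prove when $n=0$. Let
$\psi=ax^{2n-1}+\cdots$. Then
\begin{equation*}
\sk{\psi}{p_{2n}}=a\,c_{2n-1},\qquad \sk{\psi}{Q_{2n-2}}=-a\,c_{2n-2}.
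\end{equation*}
The first equality is \eqref{key2}. The second follows on expanding $\psi$ in
$Q_0,\dots,Q_{2n-1}$, which are skew orthogonal by the induction hypothesis.
Since $Q_{2n}=p_{2n}+(c_{2n-1}/c_{2n-2})Q_{2n-2}$, we get $\sk{\psi}{Q_{2n}}=0$.
\end{proof}

\begin{remark}\label{Rtri}
Taking $\psi=p_n$ in \eqref{key1}, and evaluating the skew products by
\eqref{key2}, gives the tridiagonal action
\begin{equation*}
\cA p_n=-\gamma_n\,p_{n+1}+\frac{c_{n-1}}{h_{n-1}}\,p_{n-1},
\end{equation*}
the last term being absent for $n=0$. So our $c_n$ are the constants of
\cite{FL}.

It is assumed in \cite{FL} that the skew product is nondegenerate on the
polynomials of degree less than $2n$, for each relevant $n$. This implies our
hypotheses. Indeed, if $X$ had fewer than $2N$ points, the monic polynomial with
zero set $X$ would be a null vector by \eqref{link}. If $\gamma_{2n}=0$, then by
\eqref{key2} $p_{2n+1}$ would be a null vector among the polynomials of degree
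less than $2n+2$.
\end{remark}

\subsection{Relationship between the symplectic and unitary kernels}
By a \emph{left inverse} of $\cA$ we mean a linear map $\cD$, from polynomials of
degree at most $2N$ to functions on $X$, such that $\cD\cA\psi=\psi$ whenever
$\deg\psi<2N$. Such maps exist, because \eqref{link} and Proposition \ref{PQ}
show that $\cA$ is injective on these $\psi$. Explicit ones are given in Section
\ref{S4}. A subscript on an operator indicates the variable on which it acts.

\begin{proposition}\label{PS}
For a classical weight on either lattice we have
\begin{align}
\cA Q_{2n}&=-\gamma_{2n}\,p_{2n+1}\qquad(0\le n<N),\label{AQ}\\
\cA_yS_N(x,y)&=K_{2N}(x,y)-\frac{\gamma_{2N-1}}{c_{2N-2}}\,
Q_{2N-2}(x)\,p_{2N}(y).\label{AS}
\end{align}
Moreover, for every left inverse $\cD$ of $\cA$ and all $x,y\in X$,
\begin{equation}\label{main}
S_N(x,y)=\cD_yK_{2N}(x,y)
+\frac{\gamma_{2N-1}}{h_{2N-1}}\,(\cD p_{2N-1})(x)\,(\cD p_{2N})(y).
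\end{equation}
\end{proposition}

\begin{proof}
Take $\psi=Q_{2n}$ in \eqref{key1}. All the skew products vanish by \eqref{sop},
which leaves \eqref{AQ}.

Next take $\psi=S_N(x,\cdot)$, with $n=2N-1$ and $a=Q_{2N-2}(x)/c_{2N-2}$. By
\eqref{sop} and \eqref{S} we have $\sk{Q_k}{\psi}=Q_k(x)$ for all $k<2N$, and so
by linearity $\sk{p_k}{\psi}=p_k(x)$. Thus \eqref{key1} reads \eqref{AS}.

Finally apply $\cD$ to both identities. From \eqref{AQ} we get
$Q_{2N-2}/c_{2N-2}=-\cD p_{2N-1}/h_{2N-1}$, and with this \eqref{AS} becomes
\eqref{main}.
\end{proof}

\begin{remark}
In \cite[Props.~3.12 and 4.7]{FL} our $K_{2N}$ is written $K_{2N-1}$, and the
constant in \eqref{main} is written $c_{2N-1}u_{N-1}/(c_{2N-2}h_{2N}h_{2N-1})$.
The rank one term is printed there with a minus sign. A direct check of the plus
sign is given in Section \ref{examples}.
\end{remark}

\section{The inverse operator}\label{S4}

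\subsection{Explicit left inverses}
When no $\gamma_n$ vanishes, as in all the examples below, one left inverse can
be read off from \eqref{gamma}: let $\cD\phi$ be the unique polynomial $\psi$ for
which $\phi-\cA\psi$ is constant. This is valid for every support.

The choice made in \cite{FL}, following \cite{BS09}, is a different one. On a
chain $\{x_i\}_{i\in I}$ put $w_i=f(x_i)\rho(x_i)$. Suppose that $f$ has no zero
on the chain other than a first point, as is implicit when \eqref{pearson} is
written as a formula for $\rho^+/\rho$. With the sums restricted to points of
the chain, define
\begin{equation}\label{eps}
\begin{aligned}
(\cD\phi)(x_{2m})&=-\sum_{k\ge m}
\frac{w_{2m+2}w_{2m+4}\cdots w_{2k}}{w_{2m+1}w_{2m+3}\cdots w_{2k+1}}\,
(\eta\rho\phi)(x_{2k+1}),\\
(\cD\phi)(x_{2m+1})&=\sum_{k\le m}
\frac{w_{2k+2}w_{2k+4}\cdots w_{2m}}{w_{2k+1}w_{2k+3}\cdots w_{2m+1}}\,
(\eta\rho\phi)(x_{2k}).
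\end{aligned}
\end{equation}
That these sums telescope on the range of $\cA$ is shown in \cite[\S3]{FLSY}. We
include the boundary terms and the convergence, using a factorisation of the
weight from \cite{BS09}.

\begin{proposition}\label{PD}
Let $X$ be a single chain, labelled so that a first point has even index and a
last point has odd index. (This is possible unless $X$ is finite of odd
cardinality.) Then the sums \eqref{eps} converge absolutely for every polynomial
$\phi$, and $\cD\cA\psi=\psi$ for every polynomial $\psi$. Hence \eqref{main}
holds for this $\cD$.
\end{proposition}

\begin{proof}
Choose nonzero numbers $W_i$, $i\in I$, and put $W_i=0$ for $i\notin I$, so that
$W_{i-1}W_i=w_i$ for all $i$. With $t_j=(\eta\rho\phi)(x_j)/W_j$ for $j\in I$,
the definition \eqref{eps} becomes
\begin{equation*}
W_{2m}(\cD\phi)(x_{2m})=-\sum_{k\ge m}t_{2k+1},\qquad
W_{2m+1}(\cD\phi)(x_{2m+1})=\sum_{k\le m}t_{2k}.
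\end{equation*}
If $\phi=\cA\psi$, then \eqref{R} gives
\begin{equation}\label{tel}
t_j=W_{j+1}\psi(x_{j+1})-W_{j-1}\psi(x_{j-1}).
\end{equation}
So both sums telescope, and $\cD\cA\psi=\psi$ provided the boundary terms
vanish. At a finite end of $I$ they do, by the choice of parity.

At an infinite end we need $W_i\psi(x_i)\to0$. The ratio
\begin{equation*}
r_i=\frac{W_{i+1}}{W_{i-1}}=\frac{w_{i+1}}{w_i}=1+\frac{\eta g}{f}(x_i)
\end{equation*}
is a rational function of $x_i$, so it is monotone near the end. It is also
positive there, since $f\rho$ eventually has one sign. The numbers
$v_i=|W_i/W_{i-1}|$ satisfy $v_{i+2}/v_i=r_{i+1}/r_i$, which stays on one side
of $1$. Hence either $v_i$ or $1/v_i$ is bounded near the end. Now
\begin{equation*}
W_i^2=v_i|w_i|=|w_{i+1}|/v_{i+1},
\end{equation*}
and $f\rho P\to0$ for every polynomial $P$. Taking $P=\psi^2$ or
$P=(\psi^-)^2$ gives $W_i\psi(x_i)\to0$.

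It remains to prove convergence for general $\phi$. By \eqref{AQ},
$g=\cA1=-\gamma_0p_1$, which vanishes only at the mean of $\rho$. So near an
infinite end, \eqref{tel} with $\psi=1$ shows that
\begin{equation*}
t_j=(W_{j+1}-W_{j-1})\,\phi(x_j)/g(x_j).
\end{equation*}
If $|x_j|\to\infty$, this is $O(x_j^{-2})$ by the decay just proved. If
$x_j\to0$, the chain lies on one side of the origin, so the mean is nonzero and
$\phi/g$ is bounded near the end. For $j$ of a given parity the differences
$W_{j+1}-W_{j-1}=(r_j-1)W_{j-1}$ eventually have one sign, and they telescope.
They are therefore absolutely summable.
\end{proof}

\begin{remark}\label{Rexc}
The restriction on $X$ cannot be dropped. There are two cases to note.

(a) Let $X=\{x_0,\dots,x_{2M}\}$. Then \eqref{eps} gives $(\cD\phi)(x_{2M})=0$
for all $\phi$. So the right side of \eqref{main} would vanish at $y=x_{2M}$,
whereas $S_1(x,y)=(y-x)/c_0$. Here one uses the polynomial left inverse instead.

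(b) Let $X$ consist of two chains, each labelled as in Proposition \ref{PD},
which run into the origin. Suppose that $f(0)\neq0$ and that $f\rho$ has a
nonzero limit there. On each chain $r_i=1+O(q^i)$, so $W_{2m}$ and $W_{2m+1}$
have nonzero limits and $t_j=O(q^j)$. Thus \eqref{eps} gives
$(\cD\phi)(x_{2m})\to0$, which is again incompatible with the value of $S_1$.
Put $W_\infty=\lim_{m\to\infty}W_{2m}$. By \eqref{tel}, $\cD\cA\psi=\psi$ still
holds at the odd points, while
\begin{equation*}
(\cD\cA\psi)(x_{2m})=\psi(x_{2m})-\psi(0)\,W_\infty/W_{2m}.
\end{equation*}
The missing value $\psi(0)$ is the limit along the odd points. Hence adding
\begin{equation*}
\frac{W_\infty}{W_{2m}}\,\lim_{k\to\infty}(\cD\phi)(x_{2k+1})
\end{equation*}
to the first line of \eqref{eps} produces a left inverse, and with it
\eqref{main} holds.
\end{remark}

\subsection{Examples}\label{examples}
To make \eqref{Q} and \eqref{main} explicit one needs, besides $p_n$ and $h_n$,
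only the numbers $\gamma_n$ of \eqref{gamma}. We list them for the weights
considered in \cite{FL}.

\begin{enumerate}
\item \emph{Meixner case.} Here $\rho(x)=(\beta)_xa^x/x!$ on $\mathbb Z_{\ge0}$,
with $\beta>0$ and $0<a<1$, and
\begin{equation*}
(f,g)=\big(x,\ a\beta-(1-a)x\big),\qquad\gamma_n=1-a .
\end{equation*}

\item \emph{Charlier case.} Here $\rho(x)=a^x/x!$ on $\mathbb Z_{\ge0}$, with
$a>0$, and
\begin{equation*}
(f,g)=(x,\ a-x),\qquad\gamma_n=1 .
\end{equation*}
This gives a quick test of the sign in \eqref{main}. From \eqref{eps},
$(\cD\phi)(1)=\phi(0)/a$. Also $p_1=x-a$, $p_2(0)=a^2$, $h_0=e^a$ and
$h_1=ae^a$. For $N=1$ and $x=y=1$ the two terms on the right of \eqref{main} are
therefore $e^{-a}$ and $-e^{-a}$, in agreement with $S_1(1,1)=0$.

\item \emph{Hahn case.} Here
$\rho(x)=\binom{\alpha+x}{x}\binom{L+\beta-x}{L-x}$ on $\{0,\dots,L\}$, with
$\alpha,\beta>-1$, and
\begin{equation*}
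(f,g)=\big(x(L+\beta+1-x),\ L(\alpha+1)-(\alpha+\beta+2)x\big),\qquad
\gamma_n=2n+\alpha+\beta+2 .
\end{equation*}
(The value printed in \cite{FL} has $n$ in place of $2n$.)

\item \emph{Little $q$-Jacobi case.} Here
$\rho(x)=x^\alpha(qx;q)_\infty/(q^{\beta+1}x;q)_\infty$ on $\{q^i\}_{i\ge0}$,
with $\alpha,\beta>-1$ and $(z;q)_\infty=\prod_{i\ge0}(1-zq^i)$, and
\begin{equation*}
(f,g)=\big(x(1-x),\ [\alpha+1]_q-[\alpha+\beta+2]_q\,x\big),\qquad
\gamma_n=q^{-n}[2n+\alpha+\beta+2]_q .
\end{equation*}

\item \emph{Al-Salam--Carlitz case.} Here
$\rho(x)=(qx;q)_\infty(qx/\alpha;q)_\infty$ on
$\{q^i\}_{i\ge0}\cup\{\alpha q^i\}_{i\ge0}$, with $\alpha<0$, and
\begin{equation*}
(f,g)=\Big((x-1)(x-\alpha),\ \frac{x-1-\alpha}{1-q}\Big),\qquad
\gamma_n=-\frac{q^{-n}}{1-q}.
\end{equation*}
\end{enumerate}

Propositions \ref{PQ} and \ref{PS} apply in all five cases. The operator
\eqref{eps} can be used as it stands in (1), (2) and (4), and in (3) for odd
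$L$. Case (3) with $L$ even and case (5) fall under parts (a) and (b) of Remark
\ref{Rexc} respectively.

\section{Concluding remarks}
The proofs in Section \ref{S3} use the lattice only through \eqref{gamma} and
\eqref{link}. They therefore apply to any skew symmetric operator which raises
degrees by at most one and satisfies \eqref{nondeg}, the skew product being
defined by \eqref{link}. This includes the differential operators of \cite{AFNM}
for the Hermite, Laguerre and Jacobi weights, and the divided difference
operator of \cite{Ko07} for the Askey--Wilson weight.

In the continuous theory $(f\rho)^{1/2}Q_{2n}$ is a multiple of a tail integral
of $(\rho/f)^{1/2}p_{2n+1}$ \cite{AFNM}, and the existence of a discrete analogue
is doubted in the last section of \cite{FL}. There is one if $W_i$ is taken as
the lattice version of $(f\rho)^{1/2}$. For a chain as in Proposition \ref{PD}
with no last point, \eqref{AQ} and \eqref{tel} give
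\begin{equation*}
W_i\,Q_{2n}(x_i)=\gamma_{2n}\sum_{k\ge0}
\frac{(\eta\rho\,p_{2n+1})(x_{i+2k+1})}{W_{i+2k+1}}
\end{equation*}
for all $i\in I$, of either parity.

\end{document}
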